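\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{Def*}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\shHom}{\mathscr{H}\!om}
\newcommand{\shExt}{\mathscr{E}\!xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
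\DeclareMathOperator{\rank}{rank}

\title[Ulrich sheaves on secant varieties]{A short construction of Ulrich sheaves on secant varieties and of the arithmetic writhe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostini and Kummer defined the arithmetic writhe of a space curve by means of a symmetric Ulrich sheaf on a secant variety. We give a short proof that this sheaf exists. The proof uses no information on the singularities of the secant variety, and it applies to every non-planar curve with a non-effective theta characteristic, over any field. We also give direct proofs of their determinantal formula for the $\A^1$-degree and of their isotopy classification of rational space curves of degree at most four.
\end{abstract}
\maketitle

\section{Introduction}

The $\A^1$-degree counts the points in a fiber of a finite surjective morphism $f\colon X\to Y$ of smooth varieties over a field $K$, with weights in a Grothendieck--Witt group \cite{PW}. It depends on a \emph{relative orientation}, that is, a line bundle $M$ with an isomorphism $M^{\otimes2}\cong\omega_X\otimes f^*\omega_Y^{-1}$. Agostini and Kummer \cite{AK} related this degree to the Ulrich sheaves of Eisenbud and Schreyer \cite{ES}, and in this way extended Viro's encomplexed writhe \cite{Viro} to arbitrary fields. Our main purpose is to simplify the proof of their central existence result, Theorem C below. We prove their other three theorems as well, keeping their lettering. No result of \cite{AK} is used in the proofs.

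\begin{thmA}
If $f_*M$ is a trivial vector bundle and $H^0(Y,\cO_Y)=K$, then the $\A^1$-degree of $f$ is well-defined.
\end{thmA}

For the linear projections of an embedded variety, all the degrees come from a single matrix.

\begin{thmB}
Let $\cF$ be a symmetric Ulrich sheaf of rank one on a variety $X\subset\pp^n$ of dimension $k>0$, and let $V=H^0(\pp^n,\cO(1))$. There is a symmetric matrix $\Lambda$ of linear forms on $\wedge^{k+1}V$ whose determinant is the Chow form of $X$, with the following property. Every finite linear projection $[s_0,\dots,s_k]\colon X\to\pp^k$ is relatively oriented by $\cF$, and its $\A^1$-degree is well-defined and equal to
\[ [\Lambda(s_0\wedge\dots\wedge s_k)]\in\GW(K). \]
\end{thmB}

If $X$ is singular, the orientation and the degree are taken over any open subset of $\pp^k$ with smooth preimage. The writhe arises when $X$ is the secant variety of a curve.

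\begin{thmC}
Let $C\subset\pp^n$ be a smooth curve over $K$ that is not contained in a plane, and let $\alpha$ be a line bundle on $C$ with $\alpha^{\otimes2}\cong\omega_C$ and $h^0(C,\alpha)=0$. Then $\alpha$ determines a symmetric Ulrich sheaf $\cF_\alpha$ on the secant variety $\Sigma$ of $C$. Its rank is the number of secant lines through a general point of $\Sigma$. In particular, it has rank one if $\Sigma$ is identifiable.
\end{thmC}

Here \emph{identifiable} means that each point of $\Sigma\setminus C$ lies on only one secant line. In \cite{AK} the theorem is proved for the complete linear system of a $3$-very ample line bundle. That proof and ours both push a line bundle forward along the map $\varepsilon\colon B\to\Sigma$ from the $\pp^1$-bundle of secant lines. The work in \cite[\S5]{AK} is caused by the divisor that $\varepsilon$ contracts. A higher direct image is shown to vanish, using the theorem on formal functions and Ullery's computation of the conormal bundles of the fibers. Symmetry then requires the class of the exceptional divisor, Grothendieck duality for $\varepsilon$ in the derived category, and a comparison of two different direct images.

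Neither step is needed, for the following two reasons. First, the Koszul resolution of a graph shows that the Ulrich vanishings on $B$ pass to the ordinary direct image, with no hypothesis on the higher ones. Second, Ulrich sheaves are Cohen--Macaulay, so symmetry can be checked away from codimension two, where $\varepsilon$ is finite. What remains is one K\"unneth computation (Lemma \ref{lem:acyclic}) and one determinant (Lemma \ref{lem:canonical}). Since we never examine the contracted fibers, we do not need $3$-very ampleness. The sheaf itself is not new. Our formula for it occurs in \cite[\S5]{AK} as the formula for its dual, and vanishings as in Lemma \ref{lem:acyclic} are deduced there from general cohomology formulas on symmetric products.

In characteristic zero, Agostini, Kummer and Park \cite{AKP} have already removed $3$-very ampleness and treated all higher secant varieties. Their proof combines higher Szeg\H{o} kernels, a criterion for admissible determinantal representations, and cohomological vanishings. It also yields explicit matrices, which we do not attempt. Proposition \ref{prop:higher} shows that our argument gives symmetric Ulrich sheaves on higher secant varieties at the cost of one short induction.

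\begin{Def*}[Arithmetic writhe \cite{AK}]
Let $L$ be a $3$-very ample line bundle on $C$, and let $\Lambda$ be the $N\times N$ matrix that Theorems B and C attach to $\alpha$ and the complete linear system of $L$. The \emph{arithmetic writhe} of an embedding $[s_0,\dots,s_3]\colon C\hookrightarrow\pp^3$ with $s_i\in H^0(C,L)$ is the class of $\Lambda(s_0\wedge\dots\wedge s_3)$ in $\GW(K)$, together with its determinant in $K^\times/K^{\times4N}$.
\end{Def*}

An \emph{algebraic isotopy} is a morphism $\A^1\times C\to\pp^3$ that restricts to an embedding over each point of $\A^1$. Embeddings joined by a chain of these are called \emph{algebraically isotopic}.

\begin{thmD}
Suppose that $\operatorname{char}K\neq2$, and consider embeddings $\pp^1\hookrightarrow\pp^3$ of degree $d$ over $K$, up to algebraic isotopy.
\begin{enumerate}
\item For $d=1$ and for $d=2$ there is a single class.
\item For $d=3$ the classes are in bijection with $K^\times/K^{\times4}$.
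\item For $d=4$ two embeddings are in the same class exactly when their arithmetic writhes agree.
\end{enumerate}
\end{thmD}

In \cite{AK}, part (3) is reduced to Cazanave's classification of rational functions up to naive homotopy \cite{Caz}. We replace that theorem by a computation with $3\times3$ Hankel matrices.

Section \ref{sec:ulrich} contains a criterion for a direct image to be a symmetric Ulrich sheaf. Theorems A and B are proved in Section \ref{sec:degree}. Theorem C is proved in Section \ref{sec:secant}, which does not depend on Section \ref{sec:degree}, and Theorem D in Section \ref{sec:isotopy}.

\section{Notation and conventions}

The field $K$ is arbitrary unless we say otherwise. Varieties are integral, and curves are smooth, projective and geometrically connected. General points are taken over $\overline K$. Projective bundles parametrize quotients of rank one. On a scheme with a given map to a projective space, $M(j)$ is the twist of $M$ by the pullback of $\cO(j)$. A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

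For $X\subset\pp^n$ of dimension $k$ we write $\omega_X=\shExt^{n-k}(\cO_X,\omega_{\pp^n})$ for the dualizing sheaf, so that $\Hom(\cG,\omega_X)=H^k(X,\cG)^\vee$ for coherent $\cG$. We use duality for a \emph{finite} surjective morphism $f\colon X\to Y$ in the following form: the trace $f_*\omega_X\to\omega_Y$ induces an isomorphism
\begin{equation}\label{eq:duality}
f_*\shHom(\cG,\omega_X)\cong\shHom(f_*\cG,\omega_Y).
\end{equation}
This statement is local on $Y$. The trace is compatible with Serre duality, and it is the usual trace of differential forms where $f$ is an \'etale map of smooth varieties. See \cite[III.7 and Exercises III.6.10, III.7.2]{Har} and \cite[Chapter III]{RD}.

\section{Ulrich sheaves as direct images}\label{sec:ulrich}

Let $X\subset\pp^n$ be a closed subvariety of dimension $k>0$. For a coherent sheaf $\cF$ on $X$ put
\[ D\cF=\shHom(\cF,\omega_X(k+1))\cong\shExt^{n-k}(\cF,\cO_{\pp^n}(k-n)). \]

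\begin{Def}
A coherent sheaf $\cF$ with support $X$ is \emph{Ulrich} if $\cF(-1),\dots,\cF(-k)$ are acyclic. It is \emph{symmetric} if it is equipped with a symmetric pairing $\cF\otimes\cF\to\omega_X(k+1)$ that induces an isomorphism $\cF\to D\cF$.
\end{Def}

By \cite[Proposition 2.1]{ES}, being Ulrich is equivalent to having a linear free resolution of length $n-k$ on $\pp^n$, and also to having trivial direct image under a finite linear projection to $\pp^k$. Hence an Ulrich sheaf $\cF$ is Cohen--Macaulay and globally generated, and $h^0(\cF)=\rank\cF\cdot\deg X$. Dualizing the resolution shows that $D\cF$ is Ulrich too.

The next lemma is Beilinson's argument \cite{Bei}. A version for complexes on smooth varieties appears in \cite[\S2]{Yos}. What matters for us is that $f$ need not be finite.

\begin{lem}\label{lem:graph}
Let $B$ be smooth and projective, let $f\colon B\to\pp^k$ be a morphism, and let $M$ be a line bundle on $B$ such that $M(-1),\dots,M(-k)$ are acyclic. Then $f_*M\cong H^0(B,M)\otimes\cO_{\pp^k}$.
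\end{lem}

\begin{proof}
The graph $\Gamma\subset B\times\pp^k$ has codimension $k$ and is the zero scheme of a section of the rank $k$ bundle $\cO_B(1)\boxtimes\cT_{\pp^k}(-1)$. Its Koszul resolution, tensored with $M$, is
\[ 0\to M(-k)\boxtimes\Omega^k(k)\to\dots\to M(-1)\boxtimes\Omega^1(1)\to M\boxtimes\cO\to M|_\Gamma\to0. \]
For $1\le j\le k$, all direct images $H^i(M(-j))\otimes\Omega^j(j)$ of $M(-j)\boxtimes\Omega^j(j)$ on $\pp^k$ vanish. So $M\boxtimes\cO$ and $M|_\Gamma$ have the same direct image.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $B$ be a smooth projective variety of dimension $k$, let $\varepsilon\colon B\to X$ be surjective, and let $M$ be a line bundle on $B$. Assume that:
\begin{enumerate}
\item $M(-1),\dots,M(-k)$ are acyclic;
\item $M^{\otimes2}\cong\omega_B(k+1)$ on $\varepsilon^{-1}(U)$, for some open $U\subset X$ whose complement has codimension at least two.
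\end{enumerate}
Then $\cF=\varepsilon_*M$ is a symmetric Ulrich sheaf of rank $\deg\varepsilon$.
\end{prop}

\begin{proof}
The rank is clear. To see that $\cF$ is Ulrich we may extend $K$ and choose a finite linear projection $\pi\colon X\to\pp^k$. Then $\pi_*\cF$ is trivial by Lemma \ref{lem:graph} applied to $\pi\circ\varepsilon$, so $\cF(-1),\dots,\cF(-k)$ are acyclic.

The fibers of $\varepsilon$ of positive dimension lie in a proper closed subset of $B$, so their image has dimension at most $k-2$. After removing it from $U$, we may assume that $\varepsilon$ is finite over $U$. Over $U$, hypothesis (2) and the duality \eqref{eq:duality} give
\[ \cF\cong\varepsilon_*\shHom(M,\omega_B(k+1))\cong D\cF. \]
The corresponding pairing sends $(a,b)$ to the trace of $ab$, so it is symmetric. Both $\cF$ and $D\cF$ are Cohen--Macaulay with support $X$, so their local sections extend uniquely across $X\setminus U$. Therefore the isomorphism extends to $X$. It remains symmetric because $D\cF$ is torsion-free.
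\end{proof}

\section{Chow forms and the \texorpdfstring{$\A^1$}{A1}-degree}\label{sec:degree}

\subsection{Trace forms}
Let $f\colon X\to Y$ be a finite surjective morphism of smooth varieties, relatively oriented by $\psi\colon M^{\otimes2}\to\omega_X\otimes f^*\omega_Y^{-1}$. Let $y$ be a closed point outside the branch locus. At each point $x$ over $y$, the Jacobian $J$ generates $\omega_X\otimes f^*\omega_Y^{-1}$. Choose a generator $e_x$ of the fiber of $M$ and write $\psi(e_x\otimes e_x)=g_xJ$ with $g_x\in\kappa(x)^\times$. The \emph{$\A^1$-degree at $y$} is
\[ \deg^{\A^1}_y(f)=\sum_{f(x)=y}\Tr_{\kappa(x)/\kappa(y)}\langle g_x\rangle\in\GW(\kappa(y)). \]
The degree is \emph{well-defined} if one class in $\GW(K)$ induces all of these. The following argument is that of \cite{AK}; we have nothing to simplify in it.

\begin{proof}[Proof of Theorem A]
The orientation and the trace define a symmetric pairing $f_*M\otimes f_*M\to\cO_Y$, which is perfect by \eqref{eq:duality}. Its fiber at $y$ is
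\[ \Big(\sum a_xe_x,\sum b_xe_x\Big)\longmapsto\sum\Tr_{\kappa(x)/\kappa(y)}(g_xa_xb_x), \]
which represents $\deg_y^{\A^1}(f)$. In a global basis of $f_*M$, the Gram matrix of the pairing has entries in $H^0(Y,\cO_Y)=K$.
\end{proof}

\subsection{The Chow matrix}
We take for $\Lambda$ the Chow complex of $\cF$, as in \cite{KM,ES}. In \cite{AK} it is identified with the inverse of the trace form by computing with a resolution built from commuting matrices. We get this identity from Serre duality.

\begin{proof}[Proof of Theorem B]
Put $W=H^0(X,\cF)$. Suppose that $s=(s_0,\dots,s_k)$ defines a finite projection $\pi$. The standard isomorphism $\omega_{\pp^k}\cong\cO(-k-1)$ identifies $\omega_X(k+1)$ with $\omega_X\otimes\pi^*\omega_{\pp^k}^{-1}$. On the smooth locus of $X$ the Cohen--Macaulay sheaf $\cF$ is a line bundle, so its pairing is a relative orientation. The trace pairing on $\pi_*\cF=W\otimes\cO$ is defined on all of $\pp^k$, hence is a constant symmetric form $Q_s\colon W\to W^\vee$. By the previous proof, $Q_s$ represents the $\A^1$-degree of $\pi$.

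Let $G$ be the Grassmannian of $(k+1)$-dimensional subspaces of $V$, with tautological subbundle $\cU$. On $X\times G$ we have the Koszul complex
\[ \cF(-k-1)\boxtimes\wedge^{k+1}\cU\to\dots\to\cF(-1)\boxtimes\cU\to\cF\boxtimes\cO_G. \]
The spectral sequence for its direct image on $G$ has $E_1^{-j,i}=H^i(\cF(-j))\otimes\wedge^j\cU$. As $\cF$ is Ulrich, only two of these terms are nonzero, and we let
\[ \Lambda=d_{k+1}\colon H^k(\cF(-k-1))\otimes\cO_G(-1)\longrightarrow W\otimes\cO_G \]
be the differential between them. Serre duality gives $H^k(\cF(-k-1))=H^0(D\cF)^\vee=W^\vee$. So $\Lambda$ is a square matrix of size $\deg X$ whose entries are linear forms on $\wedge^{k+1}V$. By functoriality, its value $\Lambda(s)$ at $s_0\wedge\dots\wedge s_k$ is the same differential for the Koszul complex of $s$ on $\cF$. We compute this value over $\overline K$.

Suppose that the $s_i$ have a common zero $x\in X$. Then the Koszul complex maps to the fiber $\cF(x)$, placed in degree zero, and so
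\begin{equation}\label{eq:kernel}
\operatorname{ev}_x\circ\Lambda(s)=0,\qquad\text{where }\operatorname{ev}_x\colon W\to\cF(x).
\end{equation}
Since $\cF$ is globally generated, $\operatorname{ev}_x\ne0$ and $\Lambda(s)$ is singular.

Otherwise $\pi_*$ turns the complex into $W$ tensored with the Koszul complex of the coordinates on $\pp^k$. For the latter, $d_{k+1}$ sends the standard generator $\eta$ of $H^k(\cO(-k-1))=H^k(\omega_{\pp^k})$ to $\pm1$. Thus $\Lambda(s)$ sends $a\otimes\eta$ to $\pm a$ for $a\in W$. Since the trace is compatible with Serre duality, $a\otimes\eta$ is the functional $\pm Q_s(a)\in W^\vee$. The signs do not depend on $s$, so after replacing $\Lambda$ by $-\Lambda$ if necessary,
\[ \Lambda(s)=Q_s^{-1}. \]
This holds on a dense open subset of $G$, so $\Lambda$ is symmetric. For $s$ defined over $K$, the matrices $Q_s^{-1}$ and $Q_s$ are congruent over $K$, so $\Lambda(s)$ represents the degree. Finally, $\det\Lambda$ and the Chow form both have degree $\deg X$ and vanish exactly on the same irreducible hypersurface of $G$. Hence they agree up to a scalar, and the Chow form is only defined up to a scalar.
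\end{proof}

\section{Secant varieties}\label{sec:secant}

Let $C\subset\pp^n$ and $\alpha$ be as in Theorem C, and put $L=\cO_C(1)$. By Serre duality, $\alpha$ is acyclic.

\subsection{The symmetric square}
The effective divisors of degree two on $C$ form a smooth projective surface $C_2$, and the double cover $\sigma\colon C\times C\to C_2$ is the universal divisor. For a line bundle $A$ on $C$ put
\[ E_A=\sigma_*(A\boxtimes\cO_C),\qquad N_A=\det E_A,\qquad S_A=N_A\otimes N_\cO^{-1}. \]
The fiber of $E_A$ at a divisor $Z$ is $H^0(A|_Z)$. The line bundle $S_A$ is the norm of $A\boxtimes\cO_C$ along $\sigma$, so it is multiplicative in $A$ and $\sigma^*S_A=A\boxtimes A$. The tangent space $H^0(\cO_Z(Z))$ of $C_2$ at $Z$ is dual to $H^0(\omega_C|_Z)$ by the residue pairing. This gives the standard isomorphism $\Omega^1_{C_2}\cong E_{\omega_C}$, and hence
\begin{equation}\label{eq:omega}
\omega_{C_2}\cong S_\alpha^{\otimes2}\otimes N_\cO=S_\alpha\otimes N_\alpha.
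\end{equation}

\begin{lem}\label{lem:acyclic}
The bundles $S_\alpha\otimes E_L$ and $S_\alpha$ are acyclic.
\end{lem}

\begin{proof}
For every $A$, the bundle $S_\alpha\otimes E_A=\sigma_*((A\otimes\alpha)\boxtimes\alpha)$ is acyclic by the K\"unneth formula. If $\operatorname{char}K\ne2$, then $\cO$ is a direct summand of $E_\cO$ and we are done.

In any characteristic $E_\cO/\cO\cong N_\cO$, so there is an exact sequence
\[ 0\to S_\alpha\to S_\alpha\otimes E_\cO\to N_\alpha\to0. \]
It gives $h^0(S_\alpha)=0$ and $h^1(S_\alpha)=h^0(N_\alpha)$, while $h^2(S_\alpha)=h^0(N_\alpha)$ by \eqref{eq:omega}. Evaluation at the two points of a divisor is a map $\sigma^*E_\alpha\to(\alpha\boxtimes\cO)\oplus(\cO\boxtimes\alpha)$ that is invertible off the diagonal. Its determinant embeds $\sigma^*N_\alpha$ in $\alpha\boxtimes\alpha$, so $h^0(N_\alpha)=0$.
\end{proof}

\subsection{The bundle of secant lines}
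Consider the smooth threefold
\[ B=\pp(E_L)=\{(z,Z)\in\pp^n\times C_2\mid z\in\langle Z\rangle\}, \]
where $\langle Z\rangle$ is the line spanned by $Z$. It has projections $p\colon B\to C_2$ and $\varepsilon\colon B\to\Sigma$, and $\varepsilon^*\cO(1)$ is the tautological quotient $\cO_B(1)$ of $p^*E_L$.

\begin{lem}\label{lem:degree}
The variety $\Sigma$ has dimension three, and $\deg\varepsilon$ is the number of secant lines through a general point of $\Sigma$.
\end{lem}

\begin{proof}
For general $x,y\in C$, the tangent lines at $x$ and $y$ are skew, and the line through $x$ and $y$ contains no third point of $C$. For a $3$-very ample embedding this is immediate from the definition. In general it is the classical fact shown in the proof of \cite[Theorem IV.3.10]{Har}, applied to an isomorphic projection of $C$ spanning $\pp^3$. The image of $d\varepsilon$ at a general point $(z,x+y)$ is the tangent space to the span of the two tangent lines. So the first property says that $\varepsilon$ is generically finite and separable. By the second, the points of a general fiber give distinct lines.
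\end{proof}

\begin{lem}\label{lem:canonical}
On $B^\circ=\varepsilon^{-1}(\Sigma\setminus C)$ we have
\[ \omega_B\cong p^*S_\alpha^{\otimes2}\qquad\text{and}\qquad\cO_B(2)\cong p^*(N_L\otimes N_\cO). \]
\end{lem}

\begin{proof}
Multiplication followed by the tautological quotient is a pairing
\[ p^*E_\cO\otimes p^*E_L\longrightarrow p^*E_L\longrightarrow\cO_B(1). \]
At a geometric point $(z,Z)$, its kernel in the second factor is an $\cO_Z$-submodule of $H^0(L|_Z)$ killed by the functional $z$. A nonzero submodule consists of the sections vanishing on a proper subdivisor $Z'<Z$, and $z$ kills it only if $z\in\langle Z'\rangle\subset C$. So the pairing is perfect on $B^\circ$, and there
\[ p^*E_L^\vee(1)\cong p^*E_\cO. \]
Taking determinants gives the second formula. By the relative Euler sequence, the determinant of the left side is also $\omega_{B/C_2}^{-1}$. Hence $\omega_B\cong p^*(\omega_{C_2}\otimes N_\cO^{-1})$ on $B^\circ$, and \eqref{eq:omega} gives the first formula.
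\end{proof}

\begin{proof}[Proof of Theorem C]
Put
\[ M=p^*S_\alpha\otimes\cO_B(2),\qquad\cF_\alpha=\varepsilon_*M. \]
The twists $M(-1)$, $M(-2)$, $M(-3)$ have degrees $1,0,-1$ on the fibers of $p$. So they have no higher direct images on $C_2$, and their direct images are $S_\alpha\otimes E_L$, $S_\alpha$ and $0$. They are therefore acyclic by Lemma \ref{lem:acyclic}. By Lemma \ref{lem:canonical} we have $M^{\otimes2}\cong\omega_B(4)$ over the complement of $C$, which has codimension two in $\Sigma$. Now apply Proposition \ref{prop:criterion} and Lemma \ref{lem:degree}.
\end{proof}

\begin{rem}
The Ulrich sheaf of \cite{AK} is $\varepsilon_*p^*(S_\alpha\otimes N_L\otimes N_\cO)$. By Lemma \ref{lem:canonical} it agrees with $\cF_\alpha$ outside $C$, hence everywhere, both sheaves being Cohen--Macaulay. So the two constructions define the same writhe.
\end{rem}

\subsection{Higher secant varieties}
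This subsection is not used elsewhere and serves only for comparison with \cite{AKP}. Define $E_A$, $N_A$, $S_A$ on the symmetric product $C_m$ as above, using the universal divisor $\sigma\colon C\times C_{m-1}\to C_m$. Then $\sigma^*S_A=A\boxtimes S_A$, and \eqref{eq:omega} still holds. Suppose that $C$ spans $\pp^n$, that $n\geq2m-1$, and that every effective divisor of degree $m$ spans an $(m-1)$-plane. In characteristic zero, the union $X$ of these planes has dimension $2m-1$ by \cite{Lan}. It is the image of $\varepsilon\colon\pp(E_L)\to\pp^n$.

\begin{prop}\label{prop:higher}
If $\operatorname{char}K=0$, then $\varepsilon_*(p^*S_\alpha(m))$ is a symmetric Ulrich sheaf of rank $\deg\varepsilon$ on $X$.
\end{prop}

\begin{proof}
The proof of Lemma \ref{lem:canonical} gives $\omega_{\pp(E_L)}\cong p^*S_\alpha^{\otimes2}$ over the points of $X$ that lie in the span of no divisor of degree $m-1$. The excluded set has dimension at most $2m-3$. By Proposition \ref{prop:criterion}, it remains to show that $S_\alpha\otimes\Sym^jE_L$ is acyclic on $C_m$ for $0\le j<m$.

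We prove this over $\overline K$, for all line bundles $L$, by induction on $m$. For $j=0$ the bundle is a summand of $\sigma_*(\alpha\boxtimes S_\alpha)$, which is acyclic. For $j>0$ it is a summand of $S_\alpha\otimes E_L\otimes\Sym^{j-1}E_L=\sigma_*\cG$, where
\[ \cG=((L\otimes\alpha)\boxtimes S_\alpha)\otimes\Sym^{j-1}\sigma^*E_L. \]
On $\{x\}\times C_{m-1}$ the bundle $\sigma^*E_L$ is an extension of $\cO$ by $E_{L(-x)}$. There $\cG$ has a filtration with quotients $S_\alpha\otimes\Sym^iE_{L(-x)}$, $i<m-1$, which are acyclic by induction. So $\cG$ is acyclic on every fiber over $C$, and hence acyclic.
\end{proof}

\section{Isotopies of rational space curves}\label{sec:isotopy}

Assume that $\operatorname{char}K\ne2$. We use Witt's cancellation theorem \cite[\S I.4]{Lam1} and Harder's theorem \cite[\S VII.3]{Lam2}. The latter says that an invertible symmetric matrix over $K[t]$ is congruent over $K[t]$ to a constant one. We also use that every element of $\SL_r(K)$ is a product of elementary matrices, and so is joined to the identity by a path in $\SL_r(K[t])$.

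\subsection{Hankel matrices}
Let $V_d=H^0(\pp^1,\cO(d))$ be the space of polynomials in $\xi$ of degree at most $d$, and identify $\wedge^4V_4$ with $V_4^\vee$. Then $x=s_0\wedge\dots\wedge s_3$ is the center of the projection $[s_0,\dots,s_3]$ of $\pp^4$. Put $x_i=x(\xi^i)$. The bilinear form $(g,h)\mapsto x(gh)$ on $V_2$ has the matrix
\[ H(x)=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}. \]

\begin{lem}\label{lem:hankel}
For $C=\pp^1$, $L=\cO(4)$ and $\alpha=\cO(-1)$, we have $\Lambda=\gamma H$ in a suitable basis, with $\gamma\in K^\times$.
\end{lem}

\begin{proof}
Let $g_Z\in V_2$ be an equation of $Z\in C_2=\pp^2$. If $x\in\langle Z\rangle$, then $H(x)g_Z=0$. So $\det H$ vanishes on $\Sigma$, and $W=H^0(\cF_\alpha)$ has dimension $\deg\Sigma\le3$. Here $S_{\cO(m)}=\cO_{\pp^2}(m)$, and $N_\cO=\cO_{\pp^2}(-1)$ by \eqref{eq:omega}. So Lemma \ref{lem:canonical} gives $M\cong p^*\cO_{\pp^2}(1)$ on $B^\circ$. Thus $W=H^0(B^\circ,M)$ contains $V_2^\vee$, and hence equals it.

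Now \eqref{eq:kernel} says that $g_Z$ is in the kernel of the symmetric form $\Lambda(x)$ for general $(x,Z)\in B$, and therefore for all. Let $x$ be evaluation at $u\in\overline K$. Then every $g$ with $g(u)=0$ is in the kernel, so $\Lambda(x)(g,h)=\gamma(u)g(u)h(u)$. The left side is a polynomial of degree at most four in $u$. Taking $g=h=1$ and $g=h=\xi^2$ shows that $\gamma$ is constant. The evaluations span $V_4^\vee$, so $\Lambda=\gamma H$.
\end{proof}

Call two invertible Hankel matrices \emph{linked} if they are joined by a chain of paths $H(x(t))$ with $x(t)\in K[t]^5$ and constant determinant. The next lemma amounts to a case of Cazanave's theorem \cite{Caz}. Its last step is the usual proof of Witt's chain equivalence theorem \cite[\S I.5]{Lam1}.

\begin{lem}\label{lem:linked}
Two invertible $3\times3$ Hankel matrices that are congruent and have the same determinant are linked.
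\end{lem}

\begin{proof}
For $a,b,c\in K^\times$ put $[a,b,c]=H(a,0,b,0,c+b^2/a)$. This matrix is congruent to $\langle a,b,c\rangle$ and has determinant $abc$. We use two kinds of paths.

(i) Fix $x_0\neq0$. Then $x_1$ and the Schur complement
\[ T=\begin{pmatrix}x_2-x_1^2/x_0&x_3-x_1x_2/x_0\\x_3-x_1x_2/x_0&x_4-x_2^2/x_0\end{pmatrix} \]
are free parameters, $H$ depends polynomially on them, and $\det H=x_0\det T$. So we may move $x_1$ to $0$ and change $T$ by any $\SL_2(K)$-congruence. Making $T=\operatorname{diag}(b,c)$, we reach $[x_0,b,c]$.

(ii) Let $P$ be the upper left $2\times2$ block, and fix $\det P\ne0$ and $\det H$. The coefficient of $x_4$ in $\det H$ is $\det P$, so $x_4$ is a polynomial in $x_3$ and the entries of $P$. So we may move $x_3$ to $0$ and change $P$ by any $\SL_2(K)$-congruence. Making $P=\operatorname{diag}(a,b)$, we reach $[a,b,\det H/\det P]$.

If neither applies, then $x_0=x_1=0$. In that case we move $x_3,x_4$ to $0$ and then $x_0$ to $1$, and the determinant stays $-x_2^3$. Hence every invertible Hankel matrix is linked to some $[a,b,c]$.

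Two congruent diagonal binary forms with equal nonzero determinant are $\SL_2(K)$-congruent, as one may change the sign of a basis vector. By (i) and (ii), we may therefore replace two adjacent entries of $[a,b,c]$ by any congruent pair with the same product. In particular we may permute the entries.

Suppose now that $\langle a,b,c\rangle\cong\langle a',b',c'\rangle$ and $abc=a'b'c'$. Write $a'=au^2+bv^2+cw^2$. The three sums of two of these terms add up to $2a'\ne0$, so after a permutation $e=bv^2+cw^2\ne0$. We then have the links
\[ [a,b,c]\sim[a,e,bc/e]\sim[a',ae/a',bc/e]\sim[a',b',c'], \]
the last one by Witt cancellation.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem D]
An embedding of degree $d$ is given by a quadruple $s\in V_d^4$, unique up to $K^\times$. Since $\Pic(\A^1\times\pp^1)=\Z$, an isotopy is given by a quadruple $s(t)\in V_d[t]^4$. Quadruples in one $\SL_4(K)$-orbit define isotopic embeddings.

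For $d\le3$, a quadruple defines an embedding exactly when it spans $V_d$, because a smooth rational curve of degree $d$ spans a $\pp^d$. For $d\le2$ the surjections $K^4\to V_d$ form one $\SL_4(K)$-orbit, which proves (1). For $d=3$ the orbits are classified by $\det s\in K^\times$. Along an isotopy this determinant is a unit of $K[t]$, hence constant, and rescaling $s$ multiplies it by a fourth power. This proves (2).

Let $d=4$ and $x=s_0\wedge\dots\wedge s_3$. The quadruple defines an embedding exactly when the center of projection misses $\Sigma$. By Theorem B and Lemma \ref{lem:hankel}, this means that $H(x)$ is invertible. The constant $\gamma$ does not affect whether two writhes agree. Along an isotopy $H(x(t))$ is invertible over $K[t]$. So its determinant is constant, and by Harder's theorem so is its class. Thus isotopic embeddings have the same writhe.

Conversely, let $s$ and $s'$ have the same writhe. Rescaling $s'$ by $\lambda$ multiplies $H(x')$ by $\lambda^4$, so we may assume that $\det H(x)=\det H(x')$. The two matrices are congruent by Witt cancellation, hence linked by Lemma \ref{lem:linked}. Each path $x(t)$ in the chain is a surjection $V_4[t]\to K[t]$. Its kernel is a free direct summand, so it has a basis $s(t)$ with $s_0(t)\wedge\dots\wedge s_3(t)=x(t)$, and this basis is an isotopy. Two quadruples with the same nonzero wedge product lie in one $\SL_4(K)$-orbit. So these isotopies can be joined to one another and to $s$ and $s'$.
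\end{proof}

\end{document}
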